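# Local distribution of rational points on del Pezzo surfaces of degree four and five

Claude

*Autonomous unpublished manuscript*

**Résumé.** On détermine la mesure limite du zoom de facteur $r$ sur les surfaces de del Pezzo lisses déployées de degré $5$, pour $r>5$, et de degré $4$, pour $r$ assez grand.

**Abstract.** We count the rational points of height at most $B$ within distance $B^{-1/r}$ of a rational point, off the lines, of a smooth split del Pezzo surface over $\mathbf Q$. We obtain an asymptotic formula and a uniform limit measure in degree $5$ for all $r>5$, and in degree $4$ for all $r$ above an absolute constant. The leading constant is explicit and smaller than Peyre's. In every degree at most $5$ we prove the expected lower bound for $r>3$.

## 1. Introduction

### 1.1. Motivation and heuristic

Let $X$ be a surface over $\mathbf Q$ with an anticanonical height $H$. Fix $Q\in X(\mathbf Q)$ and a local diffeomorphism $\rho$ from $X(\mathbf R)$ to $T_QX$, with $\rho(Q)=0$ and differential the identity. For an open subset $U$ of $X$, Pagelot's *zoom of factor $r$* [Pa] is the family of measures
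$$\delta_{U,Q,B,r}(f)=\sum_{P\in U(\mathbf Q),\ H(P)\le B}f\big(B^{1/r}\rho(P)\big).$$
The Batyrev–Manin–Peyre principle [P1] suggests that a subcritical zoom has order $B^{1-2/r}(\log B)^{\operatorname{rk}\operatorname{Pic}X-1}$ and a uniform limit measure.

Huang [H2] discusses this expectation and proves its analogue at algebraic points of $\mathbf P^1$. For the toric quartic surface $Y_4$ he obtains a lower bound with a smaller power of $B$. The papers [H1, H3] treat the critical zoom on two other toric surfaces, and [HS] treats flag varieties.

We consider del Pezzo surfaces of degree at most $5$, whose automorphism groups are finite. The closest results we know of concern the count without zoom:

- In split degree $5$, the asymptotic formula is due to de la Bretèche [B], and equidistribution to Bernert, Derenthal and Wilsch [BDW]; see also [HL].
- In degree $4$, de la Bretèche and Browning [BB] proved the formula for one non-split surface. Browning and Sofos [BS] found the order of magnitude for conic bundles.
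- Lower bounds in all degrees are given by Frei, Loughran and Sofos [FLS].

One should not expect Peyre's constant in a zoom. Let $\pi:X\to\mathbf P^1$ be a conic bundle. If $P$ enters the zoom and $\pi(P)\ne\pi(Q)$, Liouville's inequality forces $\pi(P)$ to have height $\gg B^{1/r}$. This excludes a positive proportion of the expected points. We show that, in our ranges, it is the only correction.

### 1.2. Statement of the results

Let $X$ be a smooth split del Pezzo surface over $\mathbf Q$ of degree $8-k\le5$. Let $Q\in X(\mathbf Q)$ lie on no exceptional curve. Let $U$ be the complement of the exceptional curves and of the fibres through $Q$ of the finitely many conic bundles on $X$.

The height $H$ is given by any adelic metric on $-K_X$, with Tamagawa measures $\omega_v$. The density of $\omega_\infty$ at $Q$ defines a Lebesgue measure $\omega_Q$ on $T_QX$. Put
$$\mathfrak S=\prod_p(1-1/p)^{k+2}\,\omega_p(X(\mathbf Q_p)).$$

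**Theorem 1.1** (cf. Section 6). *Let $f$ be continuous with compact support on $T_QX$.*

1. *If $X$ has degree $5$ and $r>5$, then*
$$\lim_{B\to\infty}\frac{\delta_{U,Q,B,r}(f)}{B^{1-2/r}(\log B)^4}=\Big(\frac1{144}-\frac5{8r^4}\Big)\,\mathfrak S\,\omega_Q(f).$$
2. *There is an absolute constant $r_0$ such that, if $X$ has degree $4$ and $r>r_0$, then*
$$\lim_{B\to\infty}\frac{\delta_{U,Q,B,r}(f)}{B^{1-2/r}(\log B)^5}=\Big(\frac1{180}-\frac1{r^5}\Big)\,\mathfrak S\,\omega_Q(f).$$
3. *In every degree at most $5$, if $r>3$ and $f\ge0$, then*
$$\liminf_{B\to\infty}\frac{\delta_{U,Q,B,r}(f)}{B^{1-2/r}(\log B)^{k+1}}\gg_{k,r}\mathfrak S\,\omega_Q(f).$$

We do not reach the critical zoom factor, and we do not compute $r_0$. Nor do we treat $Y_4$ itself. The next statement shows that there the expected upper bound, for any single $r$, contains the exponent in Hooley's conjecture on the Pell equation [Ho].

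**Proposition 1.2** (cf. Section 7). *Take $Y_4$, $Q$, $U$ as in [H2]. Suppose that for one $r>2$ we have $\delta_{U,Q,B,r}(f)\ll_{f,\varepsilon}B^{1-2/r+\varepsilon}$ for all $f$ and $\varepsilon$. Then for every $A$, only $O_{A,\varepsilon}(x^{1/2+\varepsilon})$ non-squares $D\le x$ have fundamental Pell solution at most $x^A$.*

### 1.3. Methods, auxiliary results and structure of the text

Following Peyre [P2], we sort points by all their heights. This places them in a slice of the nef cone (Section 3).

Over most of the slice, some conic bundle has many points of the zoom on a typical fibre. We count them with lattices (Sections 2 and 4), in the tradition of [B, BB, FLS]. This leaves a divisor sum over $k$ linear forms, in a rectangle that can be as thin as $N\times N^\varepsilon$, with constraints on the sizes of the divisors.

Appendix A evaluates that sum. The unconstrained sum comes from the theorem of Matomäki, Radziwiłł, Shao, Tao and Teräväinen [MRSTT], through the transference method of Green and Tao [GT] and Matthiesen [M]. We arrange the constraints so that the terms they remove can be counted with lattices.

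In degree $4$ there remains a region of positive volume around $-K_X$ where, for all ten conic bundles, a typical fibre misses the zoom. There we describe a point by five vectors and apply the effective equidistribution theorem of Einsiedler, Margulis and Venkatesh [EMV] (Section 5). The links between closed orbits, multiple mixing and rational points appear in other settings in [GTT, BEG].

### 1.4. Notation

We write $\tau$, $\varphi$, $\mu$ for the divisor, Euler and Möbius functions, $\psi(n)=n\prod_{p\mid n}(1+1/p)$, and $|\Omega|$ for length or area.

The letter $w$ denotes a large integer, and $q=\prod_{p\le w}p^a$ for some $a\ge1$. Both are fixed as $B\to\infty$. Terms $o(1)$ may depend on them, but implied constants do so only when indicated. Put $c_q=q^{-2}\prod_{p\nmid q}(1-p^{-2})$. Lemmas 2.1 and 5.3 also allow $q=1$.

A *system of forms* consists of primitive, pairwise non-proportional integer forms $\ell_i(n,h)=a_in+b_ih$ with $a_i>0$, for $1\le i\le k$. We take $w$ larger than all $a_i$ and all $|a_ib_j-a_jb_i|$. Then, for primitive $x\in\mathbf Z^2$, divisors $d_i\mid\ell_i(x)$ prime to $q$ are pairwise coprime. Put
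$$\Lambda_\ell(\mathbf d)=\{x\in\mathbf Z^2: d_i\mid\ell_i(x)\text{ for all }i\}.$$

## 2. Lattices in thin boxes

**Lemma 2.1.** *Let $\mathcal K$ be a parallelogram centred at $0$, and let $\Lambda$ be a lattice with first minimum $\lambda$ relative to $\mathcal K$.*

1. *$\mathcal K$ contains $O(1+|\mathcal K|/\det\Lambda)$ primitive vectors of $\Lambda$.*
2. *Suppose that $\mathbf Z^2/\Lambda$ is cyclic of order $D$ prime to $q$, and let $\Omega\subset\mathcal K$ be convex. The number of primitive vectors of $\mathbf Z^2$ lying in $\Lambda\cap\Omega$ and in a given primitive class modulo $q$ is*
$$c_q|\Omega|/\psi(D)+O\big(\tau(D)(1+\lambda^{-1})\log(2+\lambda^{-1})\big).$$

*Proof.* Part 1 is [HB, Lemma 2]. For part 2, use Möbius inversion over $m=m_1m_2$ prime to $q$, where $m_1\mid D$ and $(m_2,D)=1$. The lattice $\Lambda\cap m\mathbf Z^2$ has index $Dm_1m_2^2$ and lies in $m_2\Lambda$. So only $m_2\le1/\lambda$ occur, and each term equals $|\Omega|/(q^2Dm_1m_2^2)+O(1/(m_2\lambda))$. Since $|\Omega|/D\ll\lambda^{-2}$, completing the sum costs $O(\tau(D)(1+\lambda^{-1}))$. ∎

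**Lemma 2.2.** *Let $(\ell_i)$ be a system of forms and $\mathcal K=[-Y,Y]\times[-Y',Y']$. Suppose that $Y\ge Y'>K\ge1$ and $Y>KD_i$ for all $i$. Put $D_0=\prod D_i$ and $A=YY'/D_0$. Among the tuples of pairwise coprime integers $d_i\in[D_i,2D_i[$ prime to $q$, only $O_\varepsilon(K^2D_0^{1+\varepsilon}/A)$ give a lattice $\Lambda_\ell(\mathbf d)$ with $\lambda\le K/A$.*

We call these tuples *degenerate*.

*Proof.* Such a lattice contains $x=(n,h)\ne0$ with $|n|\le KD_0/Y'<D_0$ and $|h|\le KD_0/Y<D_0/D_i$.

If $h=0$, then $\prod d_i$ divides $n$, which is impossible. If $\ell_i(x)=0$, then $x=g(b_i,-a_i)$ with $\prod_{j\ne i}d_j\mid g$, which is also impossible. There are $O(K^2D_0/A)$ remaining vectors $x$, and each allows $O(D_0^\varepsilon)$ tuples. ∎

## 3. Heights and the zoom operation

### 3.1. Conic classes

Let $\Pi$ be the affine space of homomorphisms $\beta:\operatorname{Pic}X\to\mathbf R$ with $\beta(-K_X)=1$. A *conic class* $F$ is the class of a fibre of a conic bundle. Put $t_F=1-2\beta(F)$. Let $\mathcal P_\sigma\subset\Pi$ be defined by $\beta(E)\ge0$ for all exceptional curves $E$ and $\beta(F)\ge\sigma$ for all conic classes $F$.

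A *chart* is a pair of conic classes with $F\cdot G=1$. It presents $X$ as a blow-up of $\mathbf P^1\times\mathbf P^1$ in $k$ points, and $-K_X=2F+2G-\sum E_i$. Put $\xi=\beta(F)$, $\eta=\beta(G)$ and $u_i=\beta(E_i)$. Then $(\xi,\mathbf u)$ are coordinates on $\Pi$, and
$$t_F=1-2\xi,\qquad t_G=1-2\eta=2\xi-\sum u_i.\tag{3.1}$$
The measure $d\beta=\frac12\,d\xi\,d\mathbf u$ is the one used in Peyre's constant. It does not depend on the chart.

Let $s_I$ fix $\xi$ and replace $u_i$ by $\xi-u_i$ for $i\in I$. Suppose that $k\le4$. The conic classes meeting $F$ once are
$$G_I=G+\tfrac{|I|}2F-\sum_{i\in I}E_i\qquad(|I|\text{ even}),$$
and $t_{G_I}=t_G\circ s_I$. The only other conic classes are $F$ and, if $k=4$, the class $-K_X-F$. For $k=3$ the five functions $t_F$ have sum $1$. For $k=4$ the ten functions $t_F$ form five opposite pairs.

**Lemma 3.1.** *For $\sigma\le1/4$, the volume of $\mathcal P_\sigma$ is $\frac1{144}-\frac58\sigma^4$ if $k=3$, and $\frac1{180}-\sigma^5$ if $k=4$.*

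*Proof.* The values at $\sigma=0$ are in [D]. The part of $\mathcal P_0$ where $\xi<\sigma$ is $\{0\le u_i\le\xi<\sigma\}$, of volume $\sigma^{k+1}/(2k+2)$. These five or ten parts are disjoint, because $2\xi+2\eta\ge1$ on $\mathcal P_0$ and $\beta(F)+\beta(-K_X-F)=1$. ∎

### 3.2. Heights in a chart

By approximating the metric from both sides, we may assume that it is smooth at infinity and locally constant at the finite places.

Choose coordinates in which $Q=([1:0],[1:0])$. Represent a nearby point by primitive vectors $x=(n,h)$ and $y=(n',h')$ with $n,n'>0$. Put $s=h/n$ and $s'=h'/n'$. The blown-up points are $\ell_i(x)=m_i(y)=0$, for two systems of forms. We have $H=\prod_vH_v$, where
$$H_v(x,y)=|nn'|_v^2\,\big/\,\|\partial_s\wedge\partial_{s'}\|_v .$$

At a finite place, $H_p\asymp\prod_i\max(|\ell_i(x)|_p,|m_i(y)|_p)$, with equality for almost all $p$. As the point tends to $Q$, we have $H_\infty\sim\kappa n^2n'^2$ for a constant $\kappa>0$. Since $\omega_v=\|\partial_s\wedge\partial_{s'}\|_v\,ds\,ds'$,
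$$\omega_Q=\kappa^{-1}ds\,ds',\qquad\int_{x,y\in\mathbf Z_p^2\text{ primitive}}\frac{dx\,dy}{H_p(x,y)}=\Big(1-\frac1p\Big)^2\omega_p(X(\mathbf Q_p)).\tag{3.2}$$

Fix $x$ and the numbers $d_i^*=\gcd(\ell_i(x),m_i(y))$. Then $H\asymp n^2n'^2/\prod d_i^*$, and $y$ lies in a lattice of index $\gg\prod d_i^*$. Let $\delta$ be small. By Lemma 2.1(1), the number of points above $x$ with $H\le B$ and $|\rho|\le\delta$ is
$$\ll\Big(1+\frac{\delta B}{n^2}\Big)\prod_i\tau(\ell_i(x)).\tag{3.3}$$

Every such point has $n\ll B^{2/5}$ in some chart if $k=3$, and $n\ll B^{1/2}$ in some chart if $k=4$. Summing (3.3) over $0<|h|\ll\delta n$ gives
$$\#\{P\in U(\mathbf Q):H\le B,\ |\rho|\le\delta\}\ll_\varepsilon B^\varepsilon\times\begin{cases}\delta B^{4/5}+\delta^2B&(k=3),\\ \delta B&(k=4).\end{cases}\tag{3.4}$$
Allowing $h=0$, we see that for $k=4$ a fixed neighbourhood of $Q$ contains $O(B^{1+\varepsilon})$ points of height at most $B$ in all.

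### 3.3. Admissible weights

From now on $B\to\infty$ and $\delta=B^{-\sigma+o(1)}$, with $\sigma>0$ fixed. Put
$$Z=B\delta^2(\log B)^{k+1}.$$
Choose Weil heights $H_L$ multiplicative in $L\in\operatorname{Pic}X$. Define $\beta_P\in\Pi$ by $\beta_P(L)=\log H_L(P)/\log H_{-K_X}(P)$.

A *weight* is a bounded continuous function $W\ge0$ on $\Pi$. We call it *admissible* if
$$\sum_{P\in U(\mathbf Q)}f\Big(\frac{\rho(P)}\delta\Big)\,g\Big(\frac{H(P)}B\Big)\,W(\beta_P)=\Big(\mathfrak S\,\omega_Q(f)\int_0^\infty g\int_{\mathcal P_\sigma}W\,d\beta+o(1)\Big)Z\tag{3.5}$$
for all continuous compactly supported $f\ge0$ on $T_QX$ and $g\ge0$ on $]0,\infty[$. Our goal is to show that $W=1$ is admissible.

## 4. Counting along conics

For a chart $(F,G)$ put
$$\mathcal C=\Big\{0\le u_i\le\xi,\ \ \sum_i\min(u_i,\xi-u_i)\ge2\xi-\sigma\Big\},$$
$$\mathcal P'=\{u_i\ge0,\ \ \min(\xi,\eta)\ge\max(\sigma,u_1,\dots,u_k)\}.$$
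By (3.1), we have $t_G\circ s_I\le\sigma$ on $\mathcal C$ for every $I$.

**Proposition 4.1.** *Let $W$ be a weight with support in $\{t_F>\sigma,\ t_F+t_G>2\sigma\}$. Suppose that the restriction of $\sum_{|I|\text{ even}}W\circ s_I$ to $\mathcal C$ depends only on $\xi$, and is zero if $k\ge5$. Then (3.5) holds with $\mathcal P'$ in place of $\mathcal P_\sigma$. If $k\le4$, then $W$ is admissible.*

*Proof.* On the support of $W$ we have $\beta(F+G-\sum E_i)=(t_F+t_G)/2>\sigma$. For $k\le4$, every exceptional or conic class other than $E_i$, $F-E_i$, $G-E_i$, $F$, $G$ is the sum of $F+G-\sum E_i$ and a non-negative combination of $F,G,E_i$. So $\mathcal P'$ and $\mathcal P_\sigma$ agree on the support, and the second assertion follows from the first.

It suffices to treat $f=\mathbf 1_{J\times J'}$, in the coordinates $(s,s')$, and $g=\mathbf 1_{J''}$, for compact intervals $J,J',J''$. We may replace $H_\infty$ by $\kappa n^2n'^2$. We choose, in this order, a small $\varepsilon$, a large $w$, large integers $a_0\le a$, and a small $\varepsilon'$.

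**Step 1: small primes.** On the support of $W$ we have $\delta B/n^2\ge1$. By (3.3) and Lemma A.2(1), each dyadic range of $n$ contributes $O(Z/\log B)$. Since $n\gg1/\delta$, the range $n\le B^{\sigma+\varepsilon}$ contributes $O(\varepsilon Z)$. We discard it.

By the same lemma, the $x$ with $p^{a_0}\mid\ell_i(x)$ for some $i$ and some $p\le w$ contribute $O(\varepsilon Z)$ once $a_0$ is large. We discard them too. For large $a$, the function $H_q=\prod_{p\le w}H_p$ is constant on each remaining class $(x^0,y^0)$ modulo $q$. Fix such a class.

Let $d_i$ be the part of $d_i^*$ prime to $q$, and $D=\prod d_i$. The height is $\kappa H_qn^2n'^2/D$. The coordinates of $\beta_P$ are $(\log n,\log\mathbf d)/\log B+o(1)$. From now on we evaluate all functions on $\Pi$ at $(\log n,\log\mathbf d)/\log B$, at a cost of $o(Z)$.

**Step 2: the boundary.** Put $\zeta=\eta-\max(\sigma,u_1,\dots,u_k)$. Every point counted has $\zeta\ge-o(1)$, since $h'\ne0$ and $d_i\ll n'$.

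On $\mathcal C\cap\operatorname{supp}W\cap\{\xi\ge\sigma\}$ we have $\zeta\ge\eta-\xi\ge(t_F-\sigma)/2\gg1$. So, for small $\varepsilon'$, the strip $|\zeta|\le3\varepsilon'$ avoids this set. Each pair $(x,\mathbf d)$ carries $O_q(\delta B/n^2)$ points. By Proposition A.1(1), the strip $|\zeta|\le2\varepsilon'$ contributes $O_q(\varepsilon'Z)$.

We may therefore multiply $W$ by a continuous function of $\zeta$ equal to $0$ for $\zeta\le\varepsilon'$ and to $1$ for $\zeta\ge2\varepsilon'$. This does not change $W$ on $\mathcal C\cap\{\xi\ge\sigma\}$.

**Step 3: one conic.** Fix dyadic ranges $n\asymp N$ and $d_i\in[D_i,2D_i[$. The vector $y\in\Lambda_m(\mathbf d)$ must lie in a trapezium $\Omega$ of area
$$|\Omega|=\frac{\delta BD\,|J'|\,|J''|}{2\kappa H_qn^2}.$$
It is contained in $[-Y,Y]\times[-\delta Y,\delta Y]$, with $Y\asymp_q\sqrt{BD_0}/N=B^{\eta+o(1)}$. Put
$$A=\delta Y^2/D_0=B^{t_F-\sigma+o(1)},\qquad A'=\delta N^2/D_0=B^{t_G-\sigma+o(1)}.$$
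Both $A$ and $AA'$ exceed a fixed positive power of $B$. Let $K$ be a much smaller positive power of $B$. Lemma 2.2 applies, because $\zeta\ge\varepsilon'$.

By Lemma 2.1(1), each $\mathbf d$ allows $O(1+A')$ vectors $x$. Hence the number of pairs $(x,\mathbf d)$ with $\mathbf d$ degenerate is
$$\ll K^2B^{o(1)}\,\delta N^2\big(A^{-1}+(AA')^{-1}\big).$$
Each carries $O(A)$ points, and $\delta N^2A\asymp_qB\delta^2$. So these pairs contribute $O(B^{1-c}\delta^2)$ for some $c>0$, both to the count and to the main term below.

Suppose that $\mathbf d$ is not degenerate. We apply Lemma 2.1(2) to $\Lambda_m(\mathbf d)$. We must remove the $y$ for which $pd_i\mid d_i^*$ for some $i$ and some $p>w$. These lie in sublattices of index $p$, where $p\mid\ell_i(x)$, and the same lemma applies to those. The number of remaining $y$ is
$$\frac{|\Omega|}{q^2D}\Big(1+O\Big(\frac1w+\sum_{p>w,\ p\mid\prod\ell_i(x)}\frac1p\Big)\Big)+O\big(AB^{o(1)}/K\big).\tag{4.1}$$
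The last term contributes $o(Z)$ in total.

**Step 4: summing over the conics.** Cut the sector of $x$ into pieces on which $n$ varies by a factor close to $1$. Approximate these from both sides by rectangles with $M=\delta N$. On each rectangle apply Proposition A.1(3) to $V(\mathbf z)=W(\xi,\xi\mathbf z)$, with $\theta=1-\sigma/\xi\ge\varepsilon$. The hypothesis of that proposition is our assumption on $\mathcal C$. By compactness, the convergence is uniform in $\xi$. The relative error in (4.1) is handled by Lemma A.2(2). The class $(x^0,y^0)$ thus contributes
$$Z\,\frac{|J||J'||J''|}{\kappa}\cdot\frac{(\varphi(q)/q)^k}{q^4H_q}\Big(\int_{\mathcal P'}W\,d\beta+O(\varepsilon)+O_\varepsilon(w^{-1/16})+O_q(\varepsilon')+o(1)\Big).$$

By (3.2), the sum of $(\varphi(q)/q)^kq^{-4}H_q^{-1}$ over the retained classes tends to
$$\prod_{p\le w}(1-1/p)^{k+2}\omega_p(X(\mathbf Q_p))$$
as $a_0\to\infty$. This product tends to $\mathfrak S$ as $w\to\infty$. ∎

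## 5. The centre of the nef cone in degree four

In this section $k=4$. We prove the following.

**Proposition 5.1.** *There is an absolute constant $c_0>0$ such that, if $\sigma<c_0/10$, every weight supported in $\{\max_Ft_F\le c_0\}$ is admissible.*

### 5.1. Parametrisation by five vectors

Write $X$ as the blow-up of the split quintic surface $X_5$ at a point $O$. Over $\mathbf Z$, the surface $X_5$ is the free quotient by $\mathrm{PGL}_2$ of the locus in $(\mathbf P^1)^5$ where no three points coincide. This is the usual description of its universal torsor by a Grassmannian [Sk, B].

Call a tuple $v=(v_1,\dots,v_5)$ of primitive vectors of $\mathbf Z^2$ *stable at $p$* if no three of them are proportional modulo $p$. The everywhere stable tuples representing a given rational point form $32$ orbits under $\Gamma=\mathrm{SL}_2(\mathbf Z)$. Let $(o_j)$ be such a tuple for $O$.

Let $\mathcal V_e$ be the set of tuples of primitive vectors such that, for some $\gamma\in\mathrm{PGL}_2(\mathbf Z/e)$,
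$$v_j\equiv\gamma o_j\quad\text{in }\mathbf P^1(\mathbf Z/e)\qquad(1\le j\le5).$$
The element $\gamma$ is unique. For fixed $\gamma$, the condition says that $v_j$ lies in a lattice $L_j$ with $\mathbf Z^2/L_j$ cyclic of order $e$. For $i\neq j$, the index $[\mathbf Z^2:L_i+L_j]$ divides $\det(o_i,o_j)\neq0$.

Let $P$ be near $Q$, represented by an everywhere stable $v$. Let $e(P)$ be the largest $e$ with $v\in\mathcal V_e$, that is, with $P\equiv O\pmod e$. Then
$$H(P)=H_\infty(v)\prod_pH_p(v).$$
Here $H_\infty$ is invariant under $\mathrm{SL}_2(\mathbf R)$ and homogeneous of degree $2$ in each $v_j$. Each $H_p$ is a locally constant function on $X_5(\mathbf Q_p)\setminus\{O\}$. It satisfies $H_p\asymp|e(P)|_p$, with equality for almost all $p$.

Put $a_{ij}=\det(v_i,v_j)$ and $N_j^2=|a_{ij}a_{jl}/a_{il}|$, for a fixed choice of $i,l$ depending on $j$. Let $F_j$ be the conic class of the cross-ratio that omits $v_j$. Near $Q$,
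$$|a_{ij}|\asymp N_iN_j,\qquad H_\infty\asymp\prod N_j^2,\qquad H_{F_j}\asymp\prod_{i\ne j}N_i.$$
The functions $t_j=t_{F_j}$ are coordinates on $\Pi$. For $H(P)\asymp B$,
$$t_j(\beta_P)=\frac{\log(N_j^2/e(P))}{\log B}+o(1).\tag{5.1}$$

### 5.2. Joint equidistribution of five sublattices

We use the following case of [EMV, Theorem 1.3].

**Theorem 5.2** (Einsiedler–Margulis–Venkatesh). *There are absolute constants $c,d>0$ with the following property. Let $m$ be the invariant probability measure on a closed orbit of the diagonal $\mathrm{SL}_2(\mathbf R)$ in $(\mathrm{SL}_2(\mathbf R)/\Gamma(q))^5$, and let $z$ be a point of the orbit. For every $V\ge V_0(q)$ there is a subgroup $S$ containing the diagonal such that $Sz$ is closed of volume at most $V$, and*
$$|m(\Theta)-m_{Sz}(\Theta)|\le V^{-c}\,\mathcal S_d(\Theta)\qquad(\Theta\in C_c^\infty).$$
*Here $m_{Sz}$ is the invariant probability measure on $Sz$, and $\mathcal S_d$ is an $L^2$ Sobolev norm of order $d$, weighted by a power of the height in the cusps.*

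**Lemma 5.3.** *There are absolute constants $c,C>0$ with the following property. Let $T\ge2$. For $1\le j\le5$, let $\mathbf Z^2/L_j$ be cyclic of order $e_j\in[e,eT]$, prime to $q$. Suppose that $[\mathbf Z^2:L_i+L_j]\le T$ for $i\ne j$. Let $\mathcal L_j$ be the set of primitive vectors of $\mathbf Z^2$ lying in $L_j$ and in a given primitive class modulo $q$.*

*Let $\Phi$ be smooth on $(\mathbf R^2)^5$, supported in the ball of radius $T$, with derivatives of each order $i$ bounded by $O_i(T^i)$. Then*
$$\mathbf E_h\sum_{v\in\prod\mathcal L_j}\Phi\Big(\frac{hv}{\sqrt e}\Big)=\prod_j\frac{c_qe}{\psi(e_j)}\int\Phi+O_q(T^Ce^{-c}).$$
*The average is over $\mathrm{SL}_2(\mathbf R)$ modulo a congruence subgroup preserving every $\mathcal L_j$.*

*Proof.* Consider the sum with independent $h_j$ acting on the $v_j$. By Lemma 2.1(1) it is $O(T^{10})$, so we may assume $T\le e$. By Siegel's mean value formula, its average over independent $h_j$ is the stated main term. We must compare this with its average over $h_1=\dots=h_5$. The two measures have the same marginals.

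Checking one prime at a time gives
$$\mathbf 1[v\in L_j\text{ is primitive in }\mathbf Z^2]=\sum_{m\mid e_j}\ \sum_{n\mid e_j^\infty}\mu(m)\,\mathbf 1[v\text{ is primitive in }M_j],$$
where $M_j=n(L_j\cap m\mathbf Z^2)$ has index $mn^2$ in $L_j$. Keep only the $O(e^\varepsilon)$ terms with $mn^2\le Y$, for a parameter $Y\le e$. By Siegel's formula, an omitted term is non-zero only on a set of $h_j$ of measure $O(T^2e^\varepsilon Y^{-1/2})$. So the truncation changes both averages by $O(T^{12}e^\varepsilon Y^{-1/2})$.

Fix one retained term for each $j$. Write $M_j=\lambda_j\gamma_j\mathbf Z^2$ with $\lambda_j>0$ and $\gamma_j\in\mathrm{SL}_2(\mathbf R)$. The corresponding sum is $\Theta(h_1\gamma_1,\dots,h_5\gamma_5)$, for a function $\Theta$ on $(\mathrm{SL}_2(\mathbf R)/\Gamma(q))^5$. By Lemma 2.1(1), its Lie derivatives of order $i$ are $O(T^{10+2i})$.

Cut $\Theta$ off smoothly where one of the five unimodular lattices has a non-zero vector shorter than $1/Y$. This costs $O(T^{10}Y^{-2})$ in both averages, and leaves $\mathcal S_d(\Theta)\ll_q(TY)^{O(1)}$.

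It remains to exclude intermediate orbits. For two commensurable lattices, let $\Delta$ be the ratio of their relative elementary divisors. Their common stabiliser has index $\psi(\Delta)\ge\Delta$ in the stabiliser of either one. Both $L_i/(L_i\cap L_j)$ and $L_j/(L_i\cap L_j)$ are cyclic of order at least $e/T$. Hence
$$\Delta(L_i,L_j)\ge e/T,\qquad\Delta(M_i,M_j)\ge e/(TY^2).$$

The identity component of a proper intermediate group $S$ is a product of diagonals over the blocks of a partition, and some block contains two indices. Its orbit through $(\gamma_j)$ therefore has volume $\gg e/(TY^2)$. Take $V$ to be a small multiple of this quantity. Then Theorem 5.2 forces $S=\mathrm{SL}_2(\mathbf R)^5$, and the two averages of $\Theta$ differ by $O_q((TY)^{O(1)}e^{-c})$. This bound is trivial if $V<V_0(q)$. Taking $Y$ to be a small power of $e$ finishes the proof. ∎

### 5.3. Proof of Proposition 5.1

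We may assume that $f$, $g$, $W$ are smooth.

**Step 1: an unsieved count.** Let $\mathcal A$ be the set of tuples which, for every $p\le w$, are stable at $p$ and not in $\mathcal V_{p^w}$. For large $a$, it is a union of classes modulo $q$, on each of which $H_q=\prod_{p\le w}H_p$ is constant. Write $\rho(v)$ for the image under $\rho$ of the point defined by $v$. Put
$$\Psi_e(v)=f\Big(\frac{\rho(v)}\delta\Big)\,g\Big(\frac{H_q(v)H_\infty(v)}{eB}\Big)\,W\Big(\Big(\frac{\log(N_j^2/e)}{\log B}\Big)_j\Big),$$
$$\mathcal N_w=\frac1{32}\sum_{(e,q)=1}\ \sum_{v\in\Gamma\backslash(\mathcal V_e\cap\mathcal A)}\Psi_e(v).$$
On the support, $e^4\asymp_qB^{1-\sum t_j}$. Thus $e=B^{1/4+O(c_0)}$.

Normalise Haar measure so that $\Gamma$ has covolume $1$. Choose a smooth compactly supported function $\chi\ge0$ of the three distinct directions of $v_1,v_2,v_3$, with $\int_{\mathrm{SL}_2(\mathbf R)}\chi(hv)\,dh=1$. Unfolding turns the sum of $\Psi_e$ over $\Gamma$-orbits into
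$$\mathbf E_h\sum_v(\chi\Psi_e)(hv).$$

On the support of $\chi\Psi_e$ we have $|v_j|\asymp N_j$. For each $\gamma$ and each class modulo $q$, Lemma 5.3 applies with $T=B^{11c_0}$. There are at most $e^3$ elements $\gamma$. The errors therefore total $O_q(B^{1-c/4+O(c_0)})$, which is $o(Z)$ if $c_0$ is small.

By homogeneity, the image of $\chi\,dv$ in the coordinates $(P,\log N_j)$ is $j(P)\,dP\prod N_j^2\,d\log N_j$, with $j$ smooth. Hence, on a given class,
$$\int\chi\Psi_e\,dv=\frac{eB\delta^2(\log B)^4}{H_q}\Big(c_1\,\omega_Q(f)\int g\int_{\sum t_j=1-4\log e/\log B}W+o(1)\Big)\tag{5.2}$$
for a constant $c_1>0$. Moreover
$$\frac{e\,\#\mathrm{PGL}_2(\mathbf Z/e)}{\psi(e)^5}=\frac1e\prod_{p\mid e}\frac{1-p^{-2}}{(1+p^{-1})^5},$$
and the sum of this over $e\le x$ prime to $q$ is asymptotic to a constant times $\log x$. Therefore
$$\mathcal N_w=\Big(C_w\,\omega_Q(f)\int g\int W\,d\beta+o(1)\Big)Z,\tag{5.3}$$
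where $C_w$ does not depend on $f$, $g$, $W$.

**Step 2: the sieve.** We claim that the left side of (3.5) equals $\mathcal N_w+O(Z/w)+o(Z)$. By (5.1), it suffices to bound three sets:

- (a) points with $p^w\mid e(P)$ for some $p\le w$;
- (b) pairs $(e,\Gamma v)$ counted by $\mathcal N_w$ with $v$ unstable at some $p>w$;
- (c) pairs counted by $\mathcal N_w$ with $v$ everywhere stable and $v\in\mathcal V_{pe}$ for some $p>w$.

In (b) and (c), multiply $e$ by the largest $e'\mid q^\infty$ with $v\in\mathcal V_{e'}$. In (a), take $e=e(P)$. Each set then injects into the set of pairs satisfying
$$v\in\mathcal V_e,\qquad|\rho(v)|\ll\delta,\qquad H_\infty(v)\asymp eB,\qquad B^{-2c_0}\le N_j^2/e\le B^{2c_0},$$
with constants independent of $w$. Apply Step 1 with $q=1$ and larger test functions. Apart from errors totalling $o(Z)$, each $e$ contributes $O(Z/(e\log B))$ such pairs. Thus (a) contributes $O(Z\sum_pp^{-w})+o(Z)$.

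Put $P_0=B^{10c_0}$, and first suppose that $p\le P_0$.

In case (b) we have $p\nmid e$, and three of the vectors lie on one of the $p+1$ lines modulo $p$. Replace the three corresponding lattices by their sublattices of index $p$. Summed over the lines, the main term is multiplied by $(p+1)^{-2}$.

In case (c), replace the modulus $e$ by $pe$ and keep the same test function. The main term is multiplied by $O(p^3/p^5)$.

Lemma 5.3 applies in both cases, and its errors still total $B^{1-c/4+O(c_0)}$. So the primes $w<p\le P_0$ contribute $O(Z/w)+o(Z)$.

Now suppose that $p>P_0$, and return to the original $e$, prime to $q$.

In case (b), say that $p$ divides $m=\gcd(a_{12},a_{13},a_{23})$. Fix dyadic ranges for the $N_j$ and for $e\asymp E$. Given the three determinants, the triples $(v_1,v_2,v_3)$ form at most $\sum_{d\mid m}d$ orbits, one for each sublattice of index $m$ in a fixed lattice of rank $2$. Summing over $m>P_0$ gives $O((N_1N_2N_3)^2/P_0)$ orbits.

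The triple and $e$ determine $\gamma$. For $j=4,5$, the vector $v_j\in L_j$ then lies in a parallelogram of area $O(N_j^2)$. By Lemma 2.1(1), it has $O(B^{2c_0})$ possible values. Since $(N_1N_2N_3)^2\ll_qB^{1+4c_0}/E$, each dyadic range contributes $O_q(B^{1+8c_0}/P_0)$. The total is $o(Z)$.

In case (c), the tuple defines a point $P$ of height $O(B/P_0)$, and $e$ divides $e(P)$. By the remark after (3.4), there are $O(B^{1+\varepsilon}/P_0)=o(Z)$ such pairs. This proves the claim.

**Step 3: the constant.** Take a non-zero weight $W^*$ with small support around $(t_j)=(c_0/2,c_0/2,0,0,0)$. On its support $t_1,t_2>\sigma$. So it is admissible by Proposition 4.1, applied to the chart $(F_1,F_2)$.

For small $c_0$, the cube $\max|t_j|\le c_0$ lies in $\mathcal P_\sigma$. Comparing (3.5) for $W^*$ with (5.3) and Step 2 gives $C_w=\mathfrak S+O(1/w)$. Letting $w\to\infty$ now proves (3.5) for $W$. ∎

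## 6. Proof of the main theorem

Suppose that $k=3$ and $\sigma<1/5$, or that $k=4$ and $\sigma<c_0/10$. We show that $W=1$ is admissible. Write $x_+=\max(x,0)$.

- If $k=3$, choose $\sigma<\sigma'<1/5$, and put $\sigma''=2\sigma'$ and $\phi_0=0$.
- If $k=4$, put $\sigma'=c_0/2$, $\sigma''=c_0/4$ and $\phi_0=(c_0-\max_Ft_F)_+$.

In both cases $\sigma'>\sigma$ and $\sigma''>2\sigma$. Put $\phi_F=(t_F-\sigma')_+$. By §3.1, the function $\phi=\phi_0+\sum_F\phi_F$ is everywhere positive. The weight $\phi_0/\phi$ is zero or admissible by Proposition 5.1.

If $t_F\ge\sigma'$, then some chart $(F,G)$ has $t_F+t_G>\sigma''$. Indeed, for $k=3$ we can take $t_G\ge(1-t_F)/4$, and for $k=4$ we can take $t_G\ge0$. We may therefore define
$$W_{F,G}=\frac{\phi_F}\phi\cdot\frac{(t_F+t_G-\sigma'')_+}{\sum_{G'\cdot F=1}(t_F+t_{G'}-\sigma'')_+},$$
extended by $0$ where $\phi_F=0$.

By §3.1, we have $\sum_{|I|\text{ even}}W_{F,G}\circ s_I=\phi_F/\phi$. At a point of $\mathcal C$ where $\phi_F\ne0$, every other conic class has $t\le\sigma$. So $\phi_F/\phi$ depends only on $\xi$ on $\mathcal C$. By Proposition 4.1, each $W_{F,G}$ is admissible. Hence so is
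$$1=\phi_0/\phi+\sum_{(F,G)}W_{F,G}.$$

Now let $\delta=B^{-1/r}$. By (3.4), we may discard the points of height below $B^{1-\varepsilon}$ if $k=3$, and below $B\delta^2$ if $k=4$. Cut the remaining heights into ranges $]B'/2,B']$ with $B'=2^{-j}B$.

The ratio $\log(1/\delta)/\log B'$ stays in a compact subset of the permitted interval for $\sigma$, provided $\varepsilon$ is small and $r_0=2+10/c_0$. By compactness, (3.5) holds uniformly over these ranges, with $W=1$ and $g=\mathbf 1_{]1/2,1]}$. Summing over $j$ and using Lemma 3.1 proves parts 1 and 2.

For part 3, take any chart and $\sigma=1/r<1/3$. The point $\xi=\eta=1/3$, $u_i=1/(3k)$ is interior to $\mathcal P'$. There $t_F=t_G=1/3>\sigma$, so it lies outside $\mathcal C$. Apply Proposition 4.1 to a non-zero weight $W\le1$ supported near this point, and to a non-zero $g\le1$ supported in $]0,1[$. ∎

## 7. The toric surface $Y_4$

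*Proof of Proposition 1.2.* In torus coordinates $(z_1,z_2)$, the height of [H2] is the product of the usual heights of $z_1z_2$ and $z_1/z_2$. Let $D\le x$ and $t^2-Du^2=1$, with $T\le t\le2T$ and $T\ge x^{1/(r-2)}$. Put $\delta=T^{-2}$ and $B=T^{2r}$.

Consider coprime positive integers $a,b$ with
$$b\le\sqrt{B\delta}/4,\qquad|b/(a\sqrt D)-1|\le\delta.$$
Since $|b^2-Da^2|\ge1$, Lemma 2.1(2) applies with $\lambda^{-1}\ll\sqrt{B\delta^2}$. As $B\delta^2\ge x^2$, there are $\gg B\delta^2/\sqrt x$ such pairs for large $x$.

Put $z_1=ta/(ub)$ and $z_2=tb/(Dua)$. Then $z_1z_2=t^2/(Du^2)$ and $z_1/z_2=Da^2/b^2$. So these points have height at most $B$ and lie within $O(\delta)$ of $Q$. All but two of them lie in $U$.

A point determines $t$, and hence leaves at most $\tau(t^2-1)$ choices of $D$. The hypothesis thus allows only $O(x^{1/2}T^\varepsilon)$ values of $D$.

Finally, if the fundamental solution is at most $x^A$, one of its powers has $x^{1/(r-2)}\le t\ll x^{1/(r-2)+A}$. Summing over dyadic $T$ finishes the proof. ∎

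## Appendix A. The divisor problem for linear forms in a thin rectangle

### A.1. Statement of the results

Fix a system of forms $(\ell_i)$ and compact intervals $I_1\subset\,]0,\infty[$ and $I_2\subset\mathbf R$. Let $\mathcal R=NI_1\times MI_2$, where $N\to\infty$ and $M=o(N)$. A star on a sum restricts it to primitive $x=(n,h)\in\mathcal R$ with $h\ne0$.

Let $\tau_w(m)$ count the divisors of $m$ prime to $q$, and put $\mathcal L=\frac{\varphi(q)}q\log N$. Let $x^0$ be a primitive class modulo $q$ with $p^a\nmid\ell_i(x^0)$ for all $i$ and all $p\le w$. For continuous $V$ on $\mathbf R^k$, put
$$S(V)=\frac{q^2}{|\mathcal R|\mathcal L^k}\ \sideset{}{^*}\sum_{x\equiv x^0}\ \sum_{d_i\mid\ell_i(x),\ (d_i,q)=1}V\Big(\frac{\log\mathbf d}{\log N}\Big).$$
Here $s_I$ replaces $z_i$ by $1-z_i$ for $i\in I$, and integrals are over $[0,1]^k$.

**Proposition A.1.** *Let $\theta_0>0$, and suppose that $\log M/\log N\to\theta\in[\theta_0,1[$. Let $w$ be large in terms of $\theta_0$. Put*
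$$\mathcal C_\theta=\Big\{\mathbf z\in[0,1]^k:\sum\min(z_i,1-z_i)\ge1+\theta\Big\}.$$

1. *If $V\ge0$ vanishes on $\mathcal C_\theta$, then $S(V)=(1+O(1/w))\int V+o(1)$.*
2. *If $k\le4$, then $S(1)=1+O_{\theta_0}(w^{-1/16})+o(1)$.*
3. *Suppose that $\sum_{|I|\text{ even}}V\circ s_I$ is constant on $\mathcal C_\theta$, and zero there if $k\ge5$. Then $S(V)=\int V+O_{\theta_0}(w^{-1/16}\|V\|_\infty)+o(1)$.*

**Lemma A.2.**

1. *We have $\sum^*\prod\tau(\ell_i(x))\ll NM(\log N)^k$. For fixed $w$, consider the terms with $p^{a_0}\mid\ell_i(x)$ for some $i$ and some $p\le w$. Their sum, divided by $NM(\log N)^k$, tends to $0$ uniformly as $a_0\to\infty$.*
2. *If $M\to\infty$, then $S(1)\ll1$. Inserting the factor $\sum_{p>w,\ p\mid\prod\ell_i(x)}1/p$ into $S(1)$ gives $O(1/w)+o(1)$.*

### A.2. Preliminaries and known results

We use the Gowers uniformity estimate of [MRSTT, §1] for $d_2=\tau$. Write $\tau_{\le R}(m)$ for the number of divisors of $m$ up to $R$.

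**Theorem A.3** (Matomäki–Radziwiłł–Shao–Tao–Teräväinen). *Fix $s\ge2$ and a small $\varepsilon>0$. For a suitable constant $0<\gamma\le1/20$, put $R=Y^\gamma$ and*
$$\tau^\sharp(m)=2\tau_{\le R}(m)+\Big(\frac{\log m}{\log R}-2\Big)\big(\tau_{\le R^2}(m)-\tau_{\le R}(m)\big).$$
*If $Y^\varepsilon\le T\le Y^{1-\varepsilon}$, then the normalised Gowers norm satisfies*
$$\|\tau-\tau^\sharp\|_{U^s(]y,y+T])}=o(\log Y)$$
*for all $y\in[Y,2Y]$ outside a set of measure $o(Y)$.*

Let $g$ be multiplicative, supported on integers prime to $q$, with $0\le g(p^j)\le C_0^j$. We call
$$m\longmapsto\Big(\sum_{d\le R}\frac{g(d)}d\Big)^{-1}\sum_{d\mid m,\ d\le R}g(d)$$
a *normalised sum of level $R$*.

**Lemma A.4.** *Let $\lambda_1,\dots,\lambda_t$ be integer affine forms with fixed, pairwise non-proportional linear parts. Let $\nu_1,\dots,\nu_t$ be normalised sums, and let $w$ be large in terms of $C_0$ and the linear parts. On any class modulo $q$, the periodic function $\prod\nu_i(\lambda_i)$ has mean $1+O(1/w)$. If we also require a given prime $p>w$ to divide $\lambda_1$ and $\lambda_2$, the mean is $O(p^{-2})$.*

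*Proof.* The density of the conditions $d_i\mid\lambda_i$ is multiplicative. It equals $1/\prod d_i$ when the $d_i$ are pairwise coprime. At a prime $p$ it is at most $p^{-j-j'}$, where $j\ge j'$ are the two largest exponents of $p$ in the $d_i$.

Weight this bound by $C_0$ to the sum of the exponents, and sum over all exponent vectors with $j'\ge1$. The result is $O(p^{-2})$. Now remove from each $d_i$ the primes that it shares with another $d_j$. We see that the tuples which are not pairwise coprime contribute $O(\sum_{p>w}p^{-2})$, both to the mean and to the product of the individual means.

For the last assertion, treat $p$ as a shared prime. ∎

The next majorant follows Erdős and Shiu [Sh]; compare [M].

**Lemma A.5.** *Fix $L\ge2$ and let $w$ be large. For large $R$ there is a convex combination $\nu$ of normalised sums of level $R$, with $C_0=C_0(L)$, such that*
$$\tau_w(m)\ll_L\frac{\varphi(q)}q(\log R)\,\nu(m)\qquad(1\le m\le R^L).$$

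*Proof.* We may assume that $(m,q)=1$. List the prime factors of $m$ in increasing order, with multiplicity. Write $m=m_1m_2$, where $m_1$ is the longest initial product not exceeding $R$. If $m_2$ has no prime factor up to $R^{1/2}$, then $\tau(m)\le4^L\tau_{\le R}(m)$.

Otherwise, put $z_j=R^{1/j}$ and choose $j\ge2$ such that the least prime factor of $m_2$ lies in $]z_{j+1},z_j]$. Then $m_1>R^{1/2}$ and $\tau(m_2)\le2^{L(j+1)}$. Define $g_j$, supported on integers with prime factors in $]w,z_j]$, by
$$\sum_{d\mid n}g_j(d)=\tau(n)\,n^{4L/\log z_j}$$
for such integers $n$. Since $m_1^{4L/\log z_j}\ge e^{2Lj}$, we get
$$\tau(m)\le e^{-j}\sum_{d\mid m,\ d\le R}g_j(d).$$

Finally, $0\le g_j(p^i)\le(2e^{4L})^i$, and $g_j(p)=1+O_L(\log p/\log z_j)$ for $w<p\le z_j$. Hence $\sum_{d\le R}g_j(d)/d\ll_L\frac{\varphi(q)}q\log R$. Summing the bounds over $j$ proves the lemma. ∎

*Proof of Lemma A.2.* Apply Lemma A.5 with $R=N^{1/4k}$, expand the normalised sums, and fix $h$. For primitive $x$ the moduli $d_i$ are pairwise coprime. They confine $n$ to one class modulo $\prod d_i\le N^{1/4}$. Summing over $n$ and then $h$ gives $S(1)\ll1$.

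An extra condition $p\mid\ell_i(x)$, with $w<p\le R$, replaces $d_i$ by $\operatorname{lcm}(p,d_i)$ and saves a factor $O(1/p)$. The primes $p>R$ contribute $O(1/R)$ to $\sum1/p$. This proves part 2.

An extra condition $r\mid\ell_i(x)$, with $r\mid q^\infty$ and $r\ll N$, saves a factor $O(r^{-1/2})$. Sort the $x$ by the $w$-smooth parts $r_i$ of the $\ell_i(x)$. Part 1 then follows from the convergence of
$$\sum_{r_1,\dots,r_k\mid q^\infty}\prod_i\tau(r_i)\,(\max_ir_i)^{-1/2}.\qquad∎$$

### A.3. Proof of the asymptotic formulas

The part of $\ell_i(x)$ prime to $q$ is $\asymp_qN$. Passing to complementary divisors therefore gives $S(V\circ s_I)=S(V)+o(1)$. So part 3 of Proposition A.1 follows from parts 1 and 2: symmetrise $V$, subtract the constant, and separate the positive and negative parts.

*Proof of part 1.* Use uniform approximation, a partition of unity and the symmetries $s_I$. We may then assume that $z_i<2/3$ and $\sum z_i<1+\theta-\varepsilon$ on the support of $V$.

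In each dyadic range of $\mathbf d$ we have $A\asymp NM/D_0\ge N^{\varepsilon/2}$. Apply Lemma 2.2 with $K$ a very small power of $N$. By Lemma 2.1(1), the degenerate tuples contribute $O(K^2D_0N^{o(1)})$. For the other tuples, the errors in Lemma 2.1(2) total $O(N^{1+o(1)}M/K)$. Both save a power of $N$. Hence
$$S(V)=\frac{q^2c_q}{\mathcal L^k}\sum_{\mathbf d}\frac{V(\log\mathbf d/\log N)}{\psi(d_1\cdots d_k)}+o(1),$$
where the sum is over pairwise coprime $d_i$ prime to $q$. Coprimality and the factors $d/\psi(d)$ change the density of the tuples by $\prod_{p>w}(1+O(p^{-2}))$. This gives part 1. ∎

*Proof of part 2.* Implied constants may depend on $\theta_0$. Let $T=\lfloor N^{\theta_0/2}\rfloor$, and take $\nu$ from Lemma A.5 with level $R_0=T^{1/200}$. At most $32$ forms occur in any product below. So the means in Lemma A.4 are attained, up to $o(1)$, on boxes with sides at least $T$.

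That lemma shows that the $x$ divisible by a prime in $]w,R_0]$ contribute $O(1/w)+o(1)$. By the divisor bound, those divisible by a larger prime, or with $h=0$, contribute $o(1)$. We may thus average over all $x\equiv x^0$ in $\mathcal R$.

After subdividing $I_1$, we may assume that each $\ell_i(\mathcal R)$ lies well inside an interval $[Y,2Y]$. Put $r_i=\gcd(\ell_i(x^0),q)$ and
$$F_i=\frac{\tau}{\tau(r_i)\mathcal L},\qquad F_i^\sharp=\frac{\tau^\sharp}{\tau(r_i)\mathcal L}.$$
On the class of $\ell_i(x^0)$ modulo $q$, we have $F_i=\tau_w/\mathcal L$ and $0\le F_i^\sharp\ll F_i\ll\nu$.

**Step 1: the main term.** On this class, up to $o(\nu)$, the function $F_i^\sharp$ is a linear combination of normalised sums of level at most $N^{1/9}$, with $g=1$ on integers prime to $q$. The coefficients have sum $1+o(1)$, and their absolute values have sum $O(1)$.

The conditions $d_i\mid\ell_i(x)$ confine $h$ to a subgroup of $\mathbf Z$, and then $n$ to one class modulo $\operatorname{lcm}(\mathbf d)$. So the number of solutions in $\mathcal R$ has error $O(N/\operatorname{lcm}(\mathbf d)+M)$. These errors total
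$$O\big(N(\log N)^{O(1)}+MN^{4/9}\big)=o(NM).$$
By Lemma A.4,
$$\mathbf E_x\prod_iF_i^\sharp(\ell_i(x))=1+O(1/w)+o(1).$$

**Step 2: Cauchy–Schwarz.** We replace $F_i$ by $F_i^\sharp$ one index at a time. After renumbering, we must bound
$$\mathbf E_x\,f(\ell_1(x))\prod_{i\ge2}f_i(\ell_i(x)),\qquad f=F_1-F_1^\sharp,$$
where $|f|,|f_i|\ll\nu$ on the relevant classes.

Replace $x$ by $x+q\sum_jt_j(b_j,-a_j)$ and average over $1\le t_j\le T$. This changes the mean by $o(1)$. The $i$-th factor no longer depends on $t_i$. It depends on every other $t_j$, with a non-zero coefficient $qc_{ij}$. For fixed $x$, let $\Theta(x)$ be the average over the $t_j$.

Apply Cauchy–Schwarz successively in $t_2,\dots,t_k$. At the step for $t_i$, bound the copies of $f_i$ by $\nu$. The prefactors are $O(1)$ by Lemma A.4. We obtain
$$|\Theta(x)|^{2^{k-1}}\ll\mathbf E_{\mathbf t^0,\mathbf t^1}\ \mathcal W(\mathbf t^0,\mathbf t^1)\prod_{\omega\in\{0,1\}^{k-1}}f\Big(\ell_1(x)+q\sum_{j\ge2}c_{1j}t_j^{\omega_j}\Big).$$
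Here $\mathcal W$ is the average over $t_1$ of the product of $2^{k-2}$ copies of $\nu$ for each $i\ge2$.

Expand $\mathbf E\,(\mathcal W-1)^2\prod_\omega\nu$. Distinct factors involve distinct sets of variables, so Lemma A.4 bounds this mean by $O(1/w)+o(1)$. Hence
$$|\Theta(x)|^{2^{k-1}}\ll\mathcal B_f(\ell_1(x))+w^{-1/2}+o(1),$$
where
$$\mathcal B_f(m)=\mathbf E_{\mathbf t^0,\mathbf t^1}\prod_\omega f\Big(m+q\sum_{j\ge2}c_{1j}t_j^{\omega_j}\Big).$$
This box average is non-negative for every real function $f$ and every $m$. By Lemma A.4, $\mathcal B_f(\ell_1(x))\ll1$.

**Step 3: Gowers norms.** For $m\in\,]y,y+T]$, all the arguments of $f$ lie in an interval $J$ of length $\asymp_qT$. Let $\pi_j$ be the law of $qc_{1j}(t_j^1-t_j^0)$. By non-negativity,
$$\sum_{y<m\le y+T}\mathcal B_f(m)\le\sum_{m\in\mathbf Z}\mathcal B_{f\mathbf 1_J}(m)=\sum_{\mathbf h}\prod_j\pi_j(h_j)\sum_m\prod_\omega(f\mathbf 1_J)(m+\omega\cdot\mathbf h).$$

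Each $\widehat\pi_j$ is non-negative, with integral $\pi_j(0)=1/T$. Expand the $\pi_j$ by Fourier inversion and absorb the characters into copies of $f$. The norm $U^{k-1}$ is invariant under modulation, since $k-1\ge2$. So the Gowers–Cauchy–Schwarz inequality bounds the last sum by
$$O_q\big(T\,\|f\|_{U^{k-1}(J)}^{2^{k-1}}\big).$$

By Theorem A.3, it follows that $\mathcal B_f(m)=o(1)$ for all but $o(N)$ relevant values of $m$. Each value equals $\ell_1(x)$ for $O(M)$ vectors $x$. Thus $\mathbf E_x\mathcal B_f(\ell_1(x))=o(1)$, and
$$\mathbf E_x|\Theta(x)|\ll w^{-1/2^k}+o(1).$$
Together with Step 1, this proves part 2. ∎
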